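\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Second Brick-Brauer--Thrall Conjecture for Multiserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove Demonet's conjecture and the second brick-Brauer--Thrall conjecture for all multiserial algebras over an algebraically closed field. More generally, suppose that the radical of a finite dimensional algebra is a sum of uniserial left ideals, and also a sum of uniserial right ideals. If the algebra is $\tau$-tilting infinite, we show that some integral vector lies outside its $g$-vector fan. Consequently, it has infinitely many stable bricks with the same dimension vector.

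The family contains the biserial algebras, for which the second conjecture was proved by Mousavand and Paquette. It also contains many wild algebras, since every special multiserial algebra and every Brauer configuration algebra belongs to it. For the same family we obtain Enomoto's semibrick conjecture and the rigid-brick conjecture.

\tableofcontents

\section{Introduction}

In this paper $k$ is an algebraically closed field and $A$ is a basic finite dimensional $k$-algebra with radical $J$ and $n$ simple modules. Modules are finite dimensional left modules, unless we say otherwise.

This introduction has three parts. We first describe the problem and our method, then state the results, and finally fix the notation.

\subsection{The problem and the method}
A module $B$ is a \emph{brick} if $\End_A(B)=k$. By Demonet, Iyama and Jasso \cite{DIJ}, the algebra $A$ is $\tau$-tilting finite exactly when it is \emph{brick-finite}, that is, when it has finitely many bricks up to isomorphism. The classical Brauer--Thrall problems suggest the following question.

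\medskip
\textbf{Question (1)}: Does every brick-infinite algebra have infinitely many non-isomorphic bricks of the same dimension?
\medskip

The \emph{second brick-Brauer--Thrall conjecture}, posed by Mousavand \cite{Mo2} and by Schroll, Treffinger and Valdivieso \cite{STV}, says that it does. A related question concerns the $g$-vector fan of $A$. Asai \cite{As} proved that this fan covers $\mathbb R^n$ exactly when $A$ is $\tau$-tilting finite. One calls $A$ \emph{$E$-finite} if the fan covers $\mathbb Z^n$.

\medskip
\textbf{Question (2)}: Is every $E$-finite algebra $\tau$-tilting finite?
\medskip

This is \cite[Question 3.49]{De}, and the positive answer is known as \emph{Demonet's conjecture}. Mousavand and Paquette \cite{MP5} recently showed that, for any given algebra, a positive answer to Question (2) gives a positive answer to Question (1). See \cite{MP4} for a survey of these problems.

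Question (1) has been answered for gentle algebras \cite{Mo1,Pl}, for special biserial algebras \cite{STV}, and then for all biserial algebras \cite{MP2}. Brick-finite skew-gentle algebras are determined in \cite{GL}, and Pfeifer \cite{Pf} treats the algebras of Geiss, Leclerc and Schr\"oer. Biserial algebras are tame, and for them the required family of bricks comes from a band.

The next family along this line is that of \emph{multiserial} algebras \cite{HW,GS1}. Here the radical of each indecomposable projective left or right module is a sum of any number of uniserial modules, any two of which meet in zero or in a simple module. This family includes the special multiserial algebras, the Brauer configuration algebras \cite{GS2}, and the canonical algebras. Its members are often wild, so we cannot use a classification of their modules. To our knowledge, both questions were open for this family, even in the special multiserial case. We answer them for this family. We do not settle them for arbitrary algebras.

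The proof has three steps. First, we choose the arrows of $A$ so that $J$ is spanned by certain standard paths, and so that linear relations involve only the maximal ones. Second, we pass to a minimal brick-infinite quotient of a hypothetical counterexample. There, two parallel maximal paths cannot overlap, because an overlap would produce a non-invertible endomorphism of a brick. It follows that at most three maximal paths join any two vertices. Third, we use the three subspace problem to resolve every module, in two terms, by sums of finitely many fixed modules. Such resolutions bound the length of the torsion filtrations of $\tau$-rigid modules, and this bound forces the fan to be complete.

\subsection{Main results}
The condition on intersections in the definition of a multiserial algebra plays no role in our arguments, so we drop it.

\begin{definition}
The algebra $A$ is \emph{weakly multiserial} if $J$ is a sum of uniserial left ideals, and also a sum of uniserial right ideals.
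\end{definition}

Every multiserial algebra is weakly multiserial. Our main theorem is proved in Section \ref{sec:main}.

\begin{theorem}\label{thm:main}
A weakly multiserial algebra is $E$-finite if and only if it is $\tau$-tilting finite.
\end{theorem}

No assumption is made on loops, oriented cycles, the representation type, or the characteristic of $k$. Combined with \cite{MP5}, the theorem has the following consequence.

\begin{corollary}\label{cor:main}
For a weakly multiserial algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is brick-infinite;
\item some vector of $\mathbb Z^n$ lies outside the $g$-vector fan of $A$;
\item for some integral weight $\theta$, there are infinitely many non-isomorphic $\theta$-stable bricks with the same dimension vector;
\item there are infinitely many pairwise $\Hom$-orthogonal bricks;
\item there are infinitely many non-isomorphic bricks $B$ with $\Ext^1_A(B,B)\neq0$.
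\end{enumerate}
\end{corollary}

The implication $(1)\Rightarrow(3)$ is the stable form of the second brick-Brauer--Thrall conjecture \cite[Conjecture 5.2]{Pf}. The implication $(1)\Rightarrow(4)$ is Enomoto's conjecture \cite[Conjecture 5.12]{En}, and $(1)\Rightarrow(5)$ is the rigid-brick conjecture discussed in \cite{MP4,MP5}.

\subsection{Notation}
We fix a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. We write $P_i=Ae_i$ and $S_i=P_i/JP_i$. An element of $e_jAe_i$ \emph{starts} at the vertex $i$ and \emph{ends} at the vertex $j$, so products are read from right to left. We write $D$ for $k$-duality, $\nu$ for the Nakayama functor, $\ell(M)$ for the length of $M$, and $\hom(M,N)$ for $\dim_k\Hom_A(M,N)$. The direct summands and the quotients of finite sums of copies of $M$ form $\add M$ and $\Fac M$, respectively.

A \emph{weight} is a vector $\theta\in\mathbb R^n$, and $\theta(M)=\sum_i\theta_i\dim_ke_iM$. The class $[P_i]$ is the $i$-th unit vector. Weights are compared componentwise.

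\section{Background on $\tau$-Tilting Theory}

Here we state the results that we take from the literature, and prove two standard formulas.

\subsection{Two-term complexes}
Let $U=(U^{-1}\to U^0)$ be a complex of projective modules, and put $[U]=[U^0]-[U^{-1}]\in\mathbb Z^n$. For every module $M$ we have
\begin{equation}\label{eq:euler}
\begin{gathered}
{}[U](M)=\hom(H^0U,M)-\dim_k\Hom(U,M[1]),\\
\Hom(U,M[1])\cong D\Hom_A(M,H^{-1}(\nu U)).
\end{gathered}
\end{equation}
The functor $\Hom(U,-[1])$ is right exact on modules. The complex $U$, with differential $f$, is \emph{presilting} if every map $U^{-1}\to U^0$ equals $af-fb$ for some endomorphisms $a$ of $U^0$ and $b$ of $U^{-1}$. It is \emph{silting} if, moreover, it has $n$ non-isomorphic indecomposable summands in the homotopy category. All presilting complexes below are two-term.

\begin{theorem}[{\cite[Sections 2 and 3, Theorem 5.1]{AIR}}]\label{thm:AIR}
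Let $U$ be presilting and $T=H^0U$.
\begin{enumerate}
\item $\Fac T$ is a torsion class, and $\Hom(U,M[1])=0=\Ext^1_A(T,M)$ for all $M\in\Fac T$.
\item After contractible summands are removed, $U^{-1}$ and $U^0$ have no common indecomposable summand.
\item There is a unique basic silting complex $S$ with $\Fac H^0S=\Fac T$, and $U\in\add S$.
\item The classes of the indecomposable summands of a basic silting complex form a basis of $\mathbb Z^n$.
\end{enumerate}
\end{theorem}

The first of the next two formulas appears in \cite{BST,Yu}, and the second in Fei's work \cite{Fe}.

\begin{lemma}\label{lem:numerical}
Let $U$ be presilting, $T=H^0U$ and $g=[U]$. For every module $M$:
\begin{enumerate}
\item $M\in\Fac T$ if and only if $g(N)>0$ for all nonzero quotients $N$ of $M$;
\item $\hom(T,M)=\max\{g(L)\mid L\text{ is a submodule of }M\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, we have $g(N)\le\hom(T,N)$ for all $N$, with equality if $N\in\Fac T$. This gives one direction of (1). Let $tM$ be the largest submodule of $M$ in $\Fac T$. Then $\hom(T,M/tM)=0$, so $g(M/tM)\le0$, which gives the other direction. For (2), note that $g(L)\le\hom(T,L)\le\hom(T,M)$, with equalities for $L=tM$.
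\end{proof}

\subsection{The $g$-vector fan}
For a basic silting complex $S$, let $C(S)\subseteq\mathbb R^n$ be the closed cone spanned by the classes of its indecomposable summands. These cones and their faces form the \emph{$g$-vector fan}. By Theorem \ref{thm:AIR}, the algebra $A$ is $E$-finite exactly when every vector of $\mathbb Z^n$ is the class of a presilting complex.

\begin{theorem}[{\cite{DIJ}, \cite[Theorem 4.7]{As}}]\label{thm:complete}
The following are equivalent: $A$ is $\tau$-tilting finite; $A$ is brick-finite; the cones $C(S)$ cover $\mathbb R^n$.
\end{theorem}

A nonzero module $M$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(L)<0$ for every submodule $0\ne L\subsetneq M$.

\begin{theorem}[{\cite[Theorem A]{MP5}}]\label{thm:MP}
If $A$ is not $E$-finite, then there are an integral weight $\theta$ and infinitely many non-isomorphic $\theta$-stable bricks with the same dimension vector.
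\end{theorem}

Theorem \ref{thm:MP} is needed only for Corollary \ref{cor:main}.

\section{Reduction to Minimal Brick-infinite Algebras}

An algebra is \emph{minimal brick-infinite} if it is brick-infinite and all its proper quotients are brick-finite. Every brick-infinite algebra has such a quotient. This reduction was used in \cite{Mo1} and developed in \cite{MP1}. It is available to us because of the next lemma.

\begin{lemma}\label{lem:quotient}
Every quotient of a weakly multiserial algebra is weakly multiserial. Every quotient of an $E$-finite algebra is $E$-finite.
\end{lemma}

\begin{proof}
The radical of a quotient $\bar A$ is the image of $J$, and images of uniserial modules are uniserial or zero. If $U$ is presilting over $A$, then $\bar A\otimes_AU$ is presilting over $\bar A$, because every map between its two terms lifts to a map $U^{-1}\to U^0$.
\end{proof}

We also need some restrictions which hold for every $E$-finite algebra. For $i\neq j$, put
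\[
E_{ji}=e_jAe_i,\qquad E_{ji}^+=(e_jJe_j)E_{ji}+E_{ji}(e_iJe_i)\subseteq J^2.
\]

\begin{lemma}\label{lem:local}
Let $A$ be $E$-finite and let $i\ne j$ be vertices.
\begin{enumerate}
\item $\dim_kE_{ji}/E_{ji}^+\le1$. In particular, there is at most one arrow from $i$ to $j$.
\item There is no uniserial module whose composition factors isomorphic to $S_i$ or $S_j$, read from the top, are $S_i,S_i,S_j,S_j$.
\item At most three arrows which are not loops start at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AIR}(2), there is a presilting complex $P_j\to P_i$. Its differential is an element $f\in E_{ji}$ with
\[
E_{ji}=(e_jAe_j)f+f(e_iAe_i).
\]
This proves (1).

Suppose $N$ is a module as in (2). Then $E_{ji}\ne0$, so $E_{ji}^+=(e_jJe_j)f+f(e_iJe_i)$. The unipotent group $(1+e_jJe_j)\times(1+e_iJe_i)$ acts on the affine space $f+E_{ji}^+$. The orbit of $f$ is open, because the orbit map has surjective differential. It is closed, as is any orbit of a unipotent group on an affine variety. Hence all elements of $f+E_{ji}^+$ induce maps $e_iN\to e_jN$ of the same rank.

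Choose bases $z_1,z_2$ of $e_iN$ and $z_3,z_4$ of $e_jN$ with $z_{r+1}\in Jz_r$. There are $c\in e_iJe_i$ and $h\in E_{ji}$ with $cz_1=z_2$ and $hz_2=z_4$. Then $hc\in E_{ji}^+$ sends $z_1$ to $z_4$ and kills $z_2$. Since $E_{ji}z_2=e_jN$ and $E_{ji}^+z_2\subseteq kz_4$, we have $fz_2\notin kz_4$. So the determinant of $f+\lambda hc\colon e_iN\to e_jN$ is a polynomial of degree one in $\lambda$. This contradicts the constancy of the rank, and proves (2).

If (3) fails, then by (1) there are arrows from $i$ to four distinct vertices $j_1,\dots,j_4$, all different from $i$. The path algebra of these four arrows is a quotient of $A$. Over it, consider any complex $f\colon U^{-1}=\bigoplus_rP_{j_r}\to P_i^2=U^0$. The map $(a,b)\mapsto af-fb$ goes between two spaces of dimension eight and kills $(1,1)$. So it is not onto, and $U$ is not presilting. By Theorem \ref{thm:AIR}(2), this contradicts Lemma \ref{lem:quotient}.
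\end{proof}

\section{Arrows and Relations of Multiserial Algebras}\label{sec:arrows}

In this section $A$ is any weakly multiserial algebra. Already a biserial algebra need not be special biserial \cite{SW}. So we cannot expect a presentation in which each arrow has only one nonzero continuation, and we construct a substitute.

\subsection{The choice of arrows}
A \emph{set of arrows} is a subset of $\bigcup_{i,j}e_jJe_i$ whose residue classes form a basis of $J/J^2$. It generates $J$ as a left ideal and as a right ideal.

Each $Je_i$ is a sum of uniserial submodules. Selecting among their generators, we get a set of arrows $X$ such that $Ax$ is uniserial for all $x\in X$. We fix such an $X$ with $\sum_{x\in X}\ell(Ax)$ minimal. Dually, we fix a set of arrows $Y$ such that every $yA$ is uniserial and $\sum_{y\in Y}\ell(yA)$ is minimal.

Put $X^*=\{x\in X\mid Jx\ne0\}$. Let $x\in X^*$ end at the vertex $v$. Then $Jx/J^2x$ is one dimensional. We choose $s_x\in Jx\setminus J^2x$ and define a nonzero linear form $f_x$ on $Je_v/J^2e_v$ by
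\[
\alpha x\equiv f_x(\alpha)s_x\pmod{J^2x}.
\]
If $f_x(\alpha)\ne0$, then $Jx=A\alpha x$.

\begin{lemma}\label{lem:independent}
For each vertex $v$, the forms $f_x$ with $x\in X^*$ ending at $v$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_{x\in Z}\lambda_xf_x=0$, where $Z$ is a minimal dependent set and all $\lambda_x$ are nonzero. Call $x,x'\in Z$ \emph{adjacent} if $f_x(y)\ne0\ne f_{x'}(y)$ for some $y\in Y$. The elements of $Y$ starting at $v$ give a basis of $Je_v/J^2e_v$. So, by minimality, $Z$ is connected under adjacency.

Write $x\preceq x'$ if $Jx=Jx'r$ for some $r\in A$. This is a preorder with the following two properties.
\begin{itemize}
\item Adjacent elements are comparable. Indeed, $yx$ and $yx'$ lie in the uniserial module $yA$, so one is a right multiple of the other. Moreover, $Jx=Ayx$ and $Jx'=Ayx'$.
\item Two elements below a common element $x'$ are comparable. Indeed, choose $y\in Y$ with $Jx'=Ayx'$. For all $r,r'\in A$, one of $yx'r$ and $yx'r'$ is a right multiple of the other.
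\end{itemize}
Let $x$ be a minimal element of $Z$. If $x\preceq x'$ and $x''$ is adjacent to $x'$, these properties give $x\preceq x''$. Hence $x\preceq x'$ for all $x'\in Z$.

Choose elements $r_{x'}$ with $Jx'r_{x'}=Jx$, where $r_{x'}$ goes from the start of $x$ to the start of $x'$, and $r_x$ is the idempotent at the start of $x$. After rescaling, $s_{x'}r_{x'}\equiv s_x$ modulo $J^2x$. The element
\[
\tilde x=\sum_{x'\in Z}\lambda_{x'}x'r_{x'}
\]
then satisfies $J\tilde x\subseteq J^2x$. So $A\tilde x=k\tilde x+J\tilde x$ is uniserial and shorter than $Ax$. Modulo $J^2$, the coefficient of $x$ in $\tilde x$ is $\lambda_x\ne0$. We may therefore replace $x$ by $\tilde x$, which contradicts the choice of $X$.
\end{proof}

Expanding a nonzero maximal minor at each vertex, we obtain two injective maps
\[
\sigma\colon X^*\to X,\qquad \rho\colon X^*\to Y.
\]
Here $\sigma(x)$ and $\rho(x)$ start where $x$ ends, and $f_x$ is nonzero on both of them. In particular, $Jx=A\sigma(x)x=A\rho(x)x$.

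\begin{lemma}\label{lem:separate}
Let $M$ be a module, and let $z_x\in xM$ for $x\in X$. If $\sum_xz_x=0$, then $Jz_x=0$ for every $x$.
\end{lemma}

\begin{proof}
We may assume that $x\in X^*$. Let $v$ be its end. Consider the map $Je_v\to\bigoplus_{x'}Jx'$, $\alpha\mapsto(\alpha x')$, where $x'$ runs over the elements of $X$ ending at $v$. By Lemma \ref{lem:independent}, it is surjective on tops, and hence surjective. So some $\alpha\in Je_v$ satisfies $\alpha x=\sigma(x)x$ and $\alpha x'=0$ for all other $x'\in X$. Multiplying the given sum by $\alpha$ yields $\sigma(x)z_x=0$. Thus $Jz_x=A\sigma(x)z_x=0$.
\end{proof}

\subsection{Standard paths}
\begin{definition}
A \emph{standard path} is a word $p=x_m\cdots x_1$ in $X$, with $m\ge1$, such that $x_{r+1}=\sigma(x_r)$ for all $r<m$ and $p\ne0$ in $A$. It is \emph{maximal} if $Jp=0=pJ$.
\end{definition}

Two standard paths are distinct if they are distinct as words. The standard paths with first arrow $x$ form a basis of $Ax$, with one path in each radical layer. Hence the standard paths span $J$.

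Since $\sigma$ is injective, a standard path is also determined by its last arrow and its length. It follows that distinct maximal paths have distinct first arrows and distinct last arrows.

\begin{proposition}\label{prop:relations}
Let $\sum_p\lambda_pp=0$ be a linear relation among distinct standard paths, with all $\lambda_p\neq0$. Then each of these paths is maximal and has length at least two.
\end{proposition}

\begin{proof}
No arrow occurs, since $X$ is independent modulo $J^2$. We may assume that all the paths start at the same vertex $i$. For each arrow $w$ which occurs as a last arrow, let $z_w$ be the sum of the terms with last arrow $w$. Let $p_w$ be the shortest path among those terms. The others lie in $p_w(e_iJe_i)$, so
\begin{equation}\label{eq:unit}
z_w=p_wc_w\quad\text{for a unit }c_w\text{ of }e_iAe_i.
\end{equation}
Lemma \ref{lem:separate}, applied to $M=A$, gives $Jz_w=0$. Hence $Jp_w=0$, and so $Jp=0$ for every path $p$ in the relation.

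In particular, whenever elements $a_x\in Ax$ have sum zero, each of them satisfies $Ja_x=0$. The same argument for the opposite algebra gives the following statement.
\begin{equation}\label{eq:dual}
\text{If }a_y\in yA\text{ and }\textstyle\sum_{y\in Y}a_y=0,\text{ then }a_yJ=0\text{ for all }y.
\end{equation}

Now write a path of the relation as $p=wq$, and let $x$ be the last arrow of $q$. Then $w=\sigma(x)$ and $Jq=Ap=kp$. Since $Jq=A\rho(x)q$, the element $\rho(x)q$ is a nonzero multiple of $p$. Therefore $z_w\in\rho(\sigma^{-1}w)A$. The map $\rho\sigma^{-1}$ is injective, so \eqref{eq:dual} gives $z_wJ=0$. By \eqref{eq:unit}, we get $p_wJ=0$. Thus $p_w$ is maximal, and it is the only path in $z_w$.
\end{proof}

\section{Maximal Paths of $E$-finite Multiserial Algebras}

We keep the notation of Section \ref{sec:arrows} and now bring in $E$-finiteness. The argument is modelled on Mousavand's proof that Ringel's wind wheel algebras are brick-finite \cite{Mo1,Ri}. In that proof a bar occurs both as a quotient and as a submodule. The next example recalls this mechanism and shows why it needs more care here.

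\begin{example}
Take an arrow $a\colon1\to2$, a loop $b$ at $1$ and a loop $c$ at $2$, with relations $b^2=c^2=cab=0$. The maximal paths $ab$ and $ca$ overlap in $a$. If both act nontrivially on a module $M$, then the uniserial module with factors $S_1,S_2$ is a quotient of $M$ and a submodule of $JM$. So $M$ is not a brick.

Now take arrows $x\colon0\to1$, $b\colon1\to2$, $d\colon2\to3$, $a\colon1\to3$ and $y\colon3\to4$. Impose $ax=\mu\,dbx$ and $ya=\lambda\,ydb$, where $\lambda\neq\mu$ are nonzero scalars. The uniserial modules $Ax$ and $D(yA)$ both have factors $S_1,S_2,S_3$, but they are not isomorphic. Thus equal sequences of composition factors do not suffice to produce an endomorphism.
\end{example}

For $i\ne j$, call a standard path from $i$ to $j$ \emph{primitive} if none of its interior vertices is $i$ or $j$.

\begin{lemma}\label{lem:primitive}
Let $A$ be weakly multiserial and $E$-finite, and let $i\ne j$. At most one primitive path from $i$ to $j$ is an arrow or is non-maximal.
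\end{lemma}

\begin{proof}
For a standard path $q$, the space $Jq$ is spanned by the standard paths which properly extend $q$ on the left. Apply this to paths $q$ from $i$ to $j$, and to paths $q$ from $i$ to $i$. It follows that $E_{ji}^+$ lies in the span of the non-primitive standard paths from $i$ to $j$. By Proposition \ref{prop:relations}, the paths in the statement are linearly independent modulo this span. Now use Lemma \ref{lem:local}(1).
\end{proof}

\begin{proposition}\label{prop:overlap}
Let $A$ be weakly multiserial and $E$-finite. Let $p,p'$ be distinct maximal paths from $i$ to $j$, where $i\neq j$. If there is a brick $B$ with $pB\ne0\ne p'B$, then $p$ and $p'$ have no arrow in common.
\end{proposition}

\begin{proof}
Suppose they share an arrow, and align the two words along it. By maximality, neither word is a subword of the other. So, after exchanging them if necessary,
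\[
p=wu,\qquad p'=u'w,
\]
where $u$, $u'$ and $w=w_m\cdots w_1$ are standard paths. The path $w$ goes from $i$ to $j$. Let $w_0$ be the last arrow of $u$. We shall construct a nonzero map $B\to JB$, which is impossible for a brick.

\smallskip
\emph{Step 1: a submodule $N$ and a quotient $N'$.}
Choose $b\in B$ with $pb\ne0$, and put $N=Aub\subseteq JB$. This is a quotient of $Aw_0$ with basis $ub,w_1ub,\dots,wub$. So $N$ is uniserial of length $m+1$, with $wN=\soc N$ and $wJN=0$.

Let $d$ be the length of $u'$. Let $t\in J^d$ be obtained from $u'$ by replacing its first arrow $\sigma(w_m)$ with $\rho(w_m)$. Then $tA$ is a quotient of $\rho(w_m)A$, and hence uniserial. Since $J^{d+1}w=Jp'=0$, the product $tw$ is a nonzero multiple of $p'$, and $tJw=0$. Also $twJ=0$, since $p'$ is maximal.

Choose $\xi\in DB$ with $\xi p'\ne0$. The right module $\xi tA\subseteq DB$ is uniserial. Right multiplication by $w$ kills its radical and sends its generator $\xi t$ to a nonzero element of its socle. Therefore $N'=D(\xi tA)$ is a uniserial quotient of $B$ with
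\begin{equation}\label{eq:Nprime}
wN'=\soc N',\qquad wJN'=0.
\end{equation}
Both $N$ and $N'$ have top $S_i$ and socle $S_j$.

\smallskip
\emph{Step 2: $N/\soc N\cong N'/\soc N'$.}
Suppose first that $m=1$. Then $w$ is an arrow. By Lemma \ref{lem:local}(1), it generates the bimodule $E_{ji}$, and $e_jJ^2e_i=E_{ji}^+\subseteq JwA+AwJ$. By \eqref{eq:Nprime}, this space annihilates $N'$. So $\ell(N')=2$, and both quotients are $S_i$.

Now let $m\ge2$. Put $w^\circ=w_{m-1}\cdots w_1$ and $y=\rho(w_{m-1})$. Let $L$ be either $N$ or $N'$, and let $z\in e_iL$ be a generator. Then $Jw^\circ z=Awz=\soc L$. So $Aw^\circ z$ is the submodule of $L$ of length two, and $yw^\circ z$ spans $\soc L$. Choose $\zeta\in DL$ which is nonzero on $\soc L$. The homomorphism
\[
L\longrightarrow D(yA),\qquad z'\longmapsto\big(a\mapsto\zeta(az')\big),
\]
kills $\soc L$ but not $w^\circ z$. Hence it embeds $L/\soc L$ in the uniserial module $D(yA)$.

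Since $wN'\ne0$, we have $\ell(N')\ge m+1$. Let $N''$ be the submodule of $N'$ of length $m+1$. Both $N''/\soc N'$ and $N/\soc N$ are isomorphic to the unique submodule of $D(yA)$ of length $m$. In particular, $w^\circ N''\not\subseteq\soc N'$. As $w^\circ\in J^{m-1}$, the space $w^\circ N''$ lies in the submodule of $N'$ of length two. On that submodule, the kernel of $w_m$ is $\soc N'$. Thus $wN''\ne0$, and \eqref{eq:Nprime} forces $N''=N'$.

\smallskip
\emph{Step 3: the shape of $w$.}
The word $w$ contains a primitive path from $i$ to $j$. No subpath of $w$ is maximal. So, by Lemma \ref{lem:primitive}, all primitive subpaths of $w$ from $i$ to $j$ are the same word $q$.

Suppose $q$ occurs twice in $w$, in positions which differ by $r>0$. Since $\sigma$ is injective, we get $w_r=w_0$. The submodule $Aw_r\cdots w_1ub$ of $N$ is then a nonzero quotient of $Aw_0$ of length at most $m$. Hence it is a quotient of $N/\soc N$. By Step 2 it is a quotient of $B$, and we have found a nonzero map $B\to JB$.

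We may thus assume that $q$ occurs exactly once. Then all composition factors $S_i$ of $N$ lie above all its factors $S_j$. Lemma \ref{lem:local}(2), applied to the subquotients of $N$, shows that $S_i$ or $S_j$ occurs only once. Hence $q$ is an initial or a terminal subpath of $w$.

\smallskip
\emph{Step 4: $N\cong N'$.}
Identify $N/\soc N$ with $N'/\soc N'$. Lift an epimorphism from $P_i$ onto this module to epimorphisms $\pi\colon P_i\to N$ and $\pi'\colon P_i\to N'$. Let $K$ be the kernel of $P_i\to N/\soc N$. Both $\pi$ and $\pi'$ are nonzero on $w$. So they map $Aw_1$ onto the radicals, with the same kernel $J^mw_1$. Hence there is an isomorphism $\iota\colon JN'\to JN$ with $\iota\pi'(w_1)=\pi(w_1)$. Put
\[
\delta=(\iota\pi'-\pi)|_{JP_i}.
\]
Then $\delta(w_1)=0$. Since $JP_i=Aw_1+K$, the image of $\delta$ lies in $\soc N\cong S_j$. If $\delta=0$, then $\ker\pi=\ker\pi'$ and $N\cong N'$.

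Suppose $\delta\ne0$. Then $\delta(a)\neq0$ for an arrow $a\in X$ from $i$ to $j$. By Lemma \ref{lem:primitive} we have $a=q$, and $a\ne w_1$ because $\delta(w_1)=0$. Step 3 now gives $w=aw^\circ$ with $w^\circ\in e_iJe_i$. The rule $\alpha\mapsto\alpha\pi(w^\circ)$ defines a nonzero map $JP_i\to\soc N$. By Lemma \ref{lem:local}(1), the space of such maps is one dimensional. So there is a scalar $\mu$ with $\delta(\alpha)=\mu\alpha\pi(w^\circ)$ for all $\alpha$. The epimorphism $P_i\to N$ which sends $e_i$ to $\pi(e_i+\mu w^\circ)$ agrees with $\iota\pi'$ on $JP_i$. It therefore has the same kernel as $\pi'$, and again $N\cong N'$.

The composite $B\twoheadrightarrow N'\cong N\subseteq JB$ is the required map.
\end{proof}

\begin{corollary}\label{cor:three}
Let $A$ be weakly multiserial, $E$-finite and minimal brick-infinite. For all vertices $i$ and $j$, there are at most three maximal paths from $i$ to $j$.
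\end{corollary}

\begin{proof}
Each maximal path $p$ spans a nonzero ideal, so only finitely many bricks are annihilated by $p$. There are finitely many maximal paths. Hence some brick $B$ is annihilated by none of them.

A maximal path from $i$ to $i$ would be a nilpotent central element acting nontrivially on $B$. So there is no such path. If $i\ne j$, every maximal path from $i$ to $j$ contains an arrow which starts at $i$ and is not a loop. By Proposition \ref{prop:overlap}, different paths give different arrows. Lemma \ref{lem:local}(3) completes the proof.
\end{proof}

\section{Short Resolutions over Multiserial Algebras}

We next turn the bound of Corollary \ref{cor:three} into a statement about all modules.

\begin{definition}
We say that $A$ has \emph{short resolutions} if there is a module $V$ such that every module $M$ fits into an exact sequence
\[
0\to V_1\to V_0\to M\to0\qquad\text{with }V_0,V_1\in\add V.
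\]
\end{definition}

These are the $0$-Igusa--Todorov algebras of Wei \cite{We}. The uniserial cover of $JM$ in the next proof is close to the theorem of Green and Schroll \cite{GS1} that modules over special multiserial algebras are multiserial.

\begin{proposition}\label{prop:resolution}
Let $A$ be weakly multiserial. Suppose that, for all $i$ and $j$, there are at most three maximal paths from $i$ to $j$. Then $A$ has short resolutions.
\end{proposition}

\begin{proof}
Let $M$ be a module. Consider the vector space $L=\bigoplus_{x\in X}xM$, and write $[z]_x$ for the element $z$ of the summand $xM$. The maps $[z]_x\mapsto[\sigma(x)z]_{\sigma(x)}$ make $L$ a nilpotent representation of the quiver with vertex set $X$ and arrows $x\to\sigma(x)$. Since $\sigma$ is injective, this quiver is a disjoint union of oriented lines and oriented cycles. So $L$ has a homogeneous basis which is a union of Jordan chains.

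If a chain begins with $[z]_x$, then its members, viewed in $M$, form a basis of the submodule $Az$. This submodule is a quotient of $Ax$. We use these bases to identify $L$ with the external direct sum of the modules $Az$, one for each chain. In this way $L$ becomes an $A$-module. The sum map $\pi\colon L\to M$ is then a homomorphism with image $JM$.

Every basis vector in the summand $xM$ of $L$ is killed by the left annihilator of $x$. Indeed, it either begins a chain, or equals $x$ times the preceding basis vector. Hence each $z\in M$ gives a homomorphism
\[
\lambda_{x,z}\colon Ax\to L,\qquad x\mapsto[xz]_x,
\]
which depends linearly on $z$. It sends a standard path $p$ with first arrow $x$ and last arrow $w$ to $[pz]_w$. In particular, $J[xz]_x=0$ whenever $Jxz=0$. By Lemma \ref{lem:separate}, the module $K=\ker\pi$ is therefore semisimple.

Choose a complement $W_i$ of $e_iJM$ in $e_iM$. Let $P=\bigoplus_iAe_i\otimes_kW_i\to M$ be the resulting projective cover. Put $V_0=P\oplus L$, and let $V_1$ be the kernel of the induced epimorphism $V_0\to M$. The indecomposable summands of $V_0$ are projectives or quotients of the uniserial modules $Ax$. So they belong to a finite list which is independent of $M$. We must show the same for $V_1$.

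Projection to $P$ gives an exact sequence $0\to K\to V_1\to JP\to0$. Let $F=\bigoplus_{x\in X}Ax\otimes_kW_{s(x)}$, where $s(x)$ is the start of $x$. Define
\[
\varphi\colon F\to V_1,\qquad a\otimes z\mapsto\big(a\otimes z,\,-\lambda_{x,z}(a)\big)\quad(a\in Ax).
\]
The first component of $\varphi$ maps $F$ onto $JP$, so $V_1=\im\varphi+K$. Since $K$ is semisimple, $V_1$ is the direct sum of $F/\ker\varphi$ and a semisimple module.

Write an element of $F$ as $\sum_pp\otimes z_p$, where $p$ runs over the standard paths. If its image in $JP$ vanishes, then Proposition \ref{prop:relations} gives $z_p=0$ for all non-maximal $p$. Distinct maximal paths have distinct last arrows. So the image of such an element in $L$ vanishes exactly when $pz_p=0$ for every $p$.

Fix $i$ and $j$. Let $p_1,\dots,p_r$ be the maximal paths from $i$ to $j$, and let $x_1,\dots,x_r$ be their first arrows. Put
\[
Z_a=\{z\in W_i\mid p_az=0\},\qquad F_{ij}=\bigoplus_{a=1}^rAx_a\otimes_kW_i,
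\]
\[
R_{ij}=\Big\{(p_a\otimes z_a)_a\in F_{ij}\ \Big|\ z_a\in Z_a,\ \ \sum_ap_a\otimes z_a=0\text{ in }A\otimes_kW_i\Big\}.
\]
We have shown that $\ker\varphi=\bigoplus_{i,j}R_{ij}$. Hence $F/\ker\varphi$ is the direct sum of the modules $F_{ij}/R_{ij}$ and of copies of the remaining modules $Ax$.

Finally, $F_{ij}/R_{ij}$ is the value, at the subspace system $(W_i;Z_1,\dots,Z_r)$, of an additive functor which depends only on $A$, $i$ and $j$. Since $r\le3$, Gabriel's theorem shows that there are only finitely many indecomposable systems of $r$ subspaces. So the indecomposable summands of $F_{ij}/R_{ij}$ belong to a finite list which is independent of $M$.
\end{proof}

\section{$E$-finite Multiserial Algebras are $\tau$-Tilting Finite}\label{sec:main}

The first two results of this section hold for any algebra with short resolutions. We begin with a bound on torsion filtrations.

\begin{lemma}\label{lem:bound}
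Suppose $A$ has short resolutions with respect to a module $V$ with $R$ non-isomorphic indecomposable summands. Let $T=H^0U$ for a presilting complex $U$. Let $\mathcal T_1\subseteq\dots\subseteq\mathcal T_r$ be torsion classes, with torsion functors $t_1,\dots,t_r$. If
\[
t_1T\subsetneq t_2T\subsetneq\dots\subsetneq t_rT,
\]
then $r\le R+1$.
\end{lemma}

\begin{proof}
Put $M_a=T/t_aT$. For $a\le b$, the module $M_b$ is torsion-free for $\mathcal T_a$, so $\Hom_A(t_aT,M_b)=0$. Also $\Ext^1_A(T,M_b)=0$, by Theorem \ref{thm:AIR}(1). Therefore
\[
\hom(M_a,M_b)=\hom(T,M_b)\quad\text{and}\quad\Ext^1_A(M_a,M_b)=0\qquad(a\le b).
\]
The projection $T\to M_a$ does not factor through $M_{a+1}$, so
\[
\hom(M_{a+1},M_a)<\hom(T,M_a).
\]

Choose a short resolution $0\to V_1^a\to V_0^a\to M_a\to0$ and put
\[
\chi_a(N)=\hom(V_0^a,N)-\hom(V_1^a,N).
\]
Then $\chi_a(N)\le\hom(M_a,N)$, with equality if $\Ext^1_A(M_a,N)=0$. It follows that $(\chi_a-\chi_{a+1})(M_b)$ is zero for $b>a$ and positive for $b=a$. So the $r-1$ functions $\chi_a-\chi_{a+1}$ are linearly independent. They lie in the span of the $R$ functions $\hom(V',-)$, where $V'$ is an indecomposable summand of $V$.
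\end{proof}

Mousavand and Paquette \cite{MP3} obtain a rational ray outside the fan from a sequence of $\tau$-rigid modules whose endomorphism algebras grow subquadratically. The next proof also passes from a real limit to rational vectors. It uses maps from $\tau$-rigid modules to their torsion-free quotients in place of endomorphisms.

\begin{proposition}\label{prop:criterion}
An $E$-finite algebra with short resolutions is $\tau$-tilting finite.
\end{proposition}

\begin{proof}
Let $\theta\in\mathbb R^n$. By Theorem \ref{thm:complete}, it suffices to find a basic silting complex whose cone contains $\theta$. For every $g\in\mathbb Z^n$, choose a presilting complex $U_g$ of class $g$, and put $T_g=H^0U_g$.

\smallskip
\emph{Step 1: torsion classes approaching $\theta$.}
Let $\mathbf 1=(1,\dots,1)$. For $l\ge1$, consider the open box of weights lying strictly between $\theta-2^{-l}\mathbf 1$ and $\theta-2^{-l-1}\mathbf 1$. It contains a rational point, so it meets the cone of a basic silting complex $S^l$. Hence it contains a rational point $\eta_l$ in the interior of that cone. The weights $\eta_l$ increase and converge to $\theta$.

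Put $\mathcal T_l=\Fac H^0S^l$, with torsion functor $t_l$. By Lemma \ref{lem:numerical}(1), a module lies in $\mathcal T_l$ exactly when $\eta_l$ is positive on all its nonzero quotients. Thus $\mathcal T_1\subseteq\mathcal T_2\subseteq\cdots$.

\smallskip
\emph{Step 2: piecewise linearity.}
Let $b_l(g)$ be the dimension vector of $T_g/t_lT_g$. Let $S'$ be an indecomposable summand of $S^l$, and put $N'=H^{-1}(\nu S')$. We have $\Hom(S',t_lT_g[1])=0$ and $\Hom_A(H^0S',T_g/t_lT_g)=0$. So \eqref{eq:euler} and Lemma \ref{lem:numerical}(2) give
\begin{equation}\label{eq:PL}
[S']\cdot b_l(g)=-\dim_k\Hom(S',T_g[1])=-\hom(T_g,N')=-\max_{L\subseteq N'}g(L).
\end{equation}
The classes $[S']$ form a basis of $\mathbb Z^n$, and the submodules of $N'$ have finitely many dimension vectors. Hence $b_l$ extends to a continuous, positively homogeneous map $\mathbb R^n\to\mathbb R^n$. On each cone of some finite complete rational fan, this map is linear with integer coefficients.

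By \eqref{eq:PL}, we have $\eta_l\cdot b_l(x)\le0$ for all $x\in\mathbb R^n$. On the other hand, $T_g/t_lT_g$ belongs to $\Fac T_g$, so
\begin{equation}\label{eq:positive}
g\cdot b_l(g)=\hom(T_g,T_g/t_lT_g)\qquad(g\in\mathbb Z^n).
\end{equation}
By homogeneity and continuity, $x\cdot b_l(x)\ge0$ for all $x\in\mathbb R^n$.

\smallskip
\emph{Step 3: stabilization.}
Let $R$ be as in Lemma \ref{lem:bound}. For $g\in\mathbb Z^n$, at most $R$ indices $l$ satisfy $b_l(g)\ne b_{l+1}(g)$. The same holds for $\theta$, because $R+1$ such inequalities would persist at a nearby rational point.

Fix $l$ such that $b_{l'}(\theta)=b_l(\theta)$ for all $l'\ge l$. Then $\eta_{l'}\cdot b_l(\theta)\le0$ for all $l'\ge l$, and in the limit $\theta\cdot b_l(\theta)\le0$. Together with Step 2, this gives
\[
\theta\cdot b_l(\theta)=0.
\]

\smallskip
\emph{Step 4: rational approximation.}
Choose a rational cone $C$ on which $b_l$ is linear and which contains $\theta$ in its relative interior. On $C$, the function $x\cdot b_l(x)$ agrees with a rational quadratic form $Q$ on the span of $C$. This form is nonnegative near $\theta$ and vanishes at $\theta$. So its derivative at $\theta$ is zero, which means that $\theta$ lies in the radical of $Q$. The radical is a rational subspace. Therefore $\theta$ is a limit of rational points $x\in C$ with $x\cdot b_l(x)=0$ and $x\geq\eta_l$.

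Let $x$ be such a point, and let $g\in\mathbb Z^n$ be a positive multiple of $x$. By \eqref{eq:positive}, the projection $T_g\to T_g/t_lT_g$ is zero. Hence $\Fac T_g\subseteq\mathcal T_l$. The reverse inclusion follows from $x\ge\eta_l$ and Lemma \ref{lem:numerical}(1). By Theorem \ref{thm:AIR}(3), we get $U_g\in\add S^l$, so $x\in C(S^l)$. This cone is closed, and hence it contains $\theta$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A $\tau$-tilting finite algebra is $E$-finite by Theorem \ref{thm:complete}. Conversely, suppose that $A$ is weakly multiserial, $E$-finite and brick-infinite. By Lemma \ref{lem:quotient}, we may assume that $A$ is minimal brick-infinite. Corollary \ref{cor:three} and Proposition \ref{prop:resolution} show that $A$ has short resolutions. Proposition \ref{prop:criterion} then shows that $A$ is $\tau$-tilting finite, and hence brick-finite. This is a contradiction.
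\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorems \ref{thm:main} and \ref{thm:complete} give $(1)\Rightarrow(2)$, and Theorem \ref{thm:MP} gives $(2)\Rightarrow(3)$. Non-isomorphic $\theta$-stable modules are $\Hom$-orthogonal, so $(3)\Rightarrow(4)$. By Voigt's lemma, a module without self-extensions has an open orbit in its module variety. So there are only finitely many such modules of each dimension vector, and $(3)\Rightarrow(5)$. Each of (4) and (5) clearly implies (1).
\end{proof}

\begin{remark}
If at most three arrows start at each vertex of a weakly multiserial algebra, then Proposition \ref{prop:resolution} applies to it directly. This is the case for all biserial algebras. For them we obtain a proof of the second brick-Brauer--Thrall conjecture which uses neither bands nor the classification of the minimal brick-infinite biserial algebras in \cite{MP2}.
\end{remark}

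\end{document}
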